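\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lo}{\mathfrak{l}}
\newcommand{\ro}{\mathfrak{r}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\DtP}{\widetilde{\mathcal{D}}_{\mathcal{P}}}
\newcommand{\DPl}{\mathcal{D}^{\lambda}_{\mathcal{P}}}
\newcommand{\Dl}{\mathcal{D}_{(\lambda)}}
\newcommand{\Al}{A_{(\lambda)}}
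\newcommand{\Sl}{S_{(\lambda)}}
\newcommand{\MOD}{\operatorname{Mod}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Singular localization of $\g$-modules via the Cartan projector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the singular localization theorem of Backelin and Kremnizer. Exactness of global sections, generation by global sections and the computation of the global differential operators all follow from one matrix of differential operators, whose properties are checked on finite dimensional representations. Neither the Springer resolution nor the regular case of the theorem is used.

\medskip
\noindent\textbf{Keywords.} Beilinson-Bernstein localization, singular central character, Cartan product
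\end{abstract}

\section{Introduction}

\subsection{}
Let $G$ be a connected semi-simple complex group, $\g$ its Lie algebra and $\U$ the enveloping algebra of $\g$. A weight $\lambda$ determines a central reduction $\U^\lambda$ of $\U$. For $\lambda$ dominant and regular, Beilinson and Bernstein, \cite{BB81}, identified $\U^\lambda$-modules with twisted $\D$-modules on the flag manifold. For singular $\lambda$ one takes a parabolic subgroup $P$ whose Weyl group contains the stabilizer of $\lambda$ and uses a sheaf of algebras $\DPl$ on $\Po=G/P$, introduced in positive characteristic in \cite{BMR06}. Backelin and Kremnizer, \cite[Theorem 5.1]{BK15}, proved that for dominant $\lambda$ and such a $P$ the functor
$$\Gamma:\MOD(\DPl)\to\MOD(\U^\lambda)$$
is an equivalence. We reprove this as Theorem \ref{main}, with no integrality assumption on $\lambda$. The version for generalized central characters is Corollary \ref{generalized}.

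The proof in \cite{BK15} has two parts. The equality $\Gamma(\DPl)=\U^\lambda$ is obtained from the cohomology of a parabolic Grothendieck-Springer resolution, which is reduced to that of the ordinary one. It thus rests on Kostant's results on the adjoint quotient and on a vanishing theorem. Exactness and faithfulness of $\Gamma$ come from two splitting arguments. In these, trivial bundles are filtered by vector bundles, and the central characters of the subquotients are controlled by an equivariant description of the category and by results of \cite{BG80}.

\subsection{}
Our model is projective space, where the operators $\partial_ix_j$ satisfy the Euler relations. On $\Po$ we replace the matrix $(\partial_i x_j)$ by the projector of $V(\nu)\ot V(\mu)$ onto its Cartan component $V(\mu+\nu)$, where $\nu$ is a fixed character of $P$ and $\mu$ varies. After clearing a denominator this is a matrix of differential operators, Proposition \ref{cartan}. Since it is a projector, every module is generated by its global sections. Its trace is given by Weyl's dimension formula and is invertible at $\lambda$. This implies that
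\begin{quote}
\emph{a $\g$-submodule of $\Gamma(M)$ which generates a $\DPl$-module $M$ is all of $\Gamma(M)$.}
\end{quote}
Applied to a quotient module, this statement gives the exactness of $\Gamma$. Applied to $\DPl$ itself, it says that all global operators come from $\U$. So the geometric part of \cite{BK15} is not needed, and neither are the filtrations and the equivariant categories.

We use the basic theory of weights and finite dimensional representations, the Harish-Chandra isomorphism, Chevalley's theorem on reflection groups and Serre's theorem on ample line bundles. The equality $\Gamma(\DPl)=\U^\lambda$ is obtained for the weights to which the localization theorem applies. We do not reprove the computation of $R\Gamma(\DPl)$ for the other weights in \cite[Theorem 4.10]{BK15}.

\subsection{}
Let us indicate what we owe to earlier work. The idea of splitting the evaluation map of an ample line bundle by means of the center of $\U$ is from \cite{BB81}, and so is the comparison of weights in Lemma \ref{weights}; see also \cite{Ka89}. Writing the projectors of a tensor product as polynomials in a central element is the method of characteristic identities, \cite{BrGr71, Ko75}, and partial traces of such operators are studied in \cite{Be90}. Differential operators dual to multiplication by functions are constructed by Fourier transform in \cite{BBP02}, on the basic affine space, and in \cite{Hs26}, on $G/[P,P]$ for maximal $P$. Section 3 of the latter paper contains close analogs of our identities \eqref{euler}. We have not seen such identities used to show that global operators come from $\U$.

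There are other approaches to localization. Frenkel and Gaitsgory, \cite[Section 1.2]{FG04}, deduce exactness on $G/B$ from the projectivity of dominant Verma modules, and point out that this argument does not give non-vanishing. Campbell and Dhillon, \cite{CD21}, recover singular localization by parabolic induction of categorical representations. To match their categories with those defined by central characters they use the computation of global differential operators in \cite{BB81}.

\section{Preliminaries}
This section lists our conventions and the textbook facts on which the proof depends.

\subsection{Notations}\label{notations}
The ground field is $\C$. Modules over a sheaf of algebras are left modules, quasi-coherent over the structure sheaf, and $\MOD(\ )$ is the category of all of them. On a variety, $\Gamma$ commutes with filtered colimits and every quasi-coherent sheaf is the union of its coherent subsheaves.

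We use Serre's theorem, \cite[II.5.17, III.5.2]{Ha77}, as follows. Let $M\to M'$ be a surjection of coherent sheaves on a projective variety. After twisting by a high enough power of an ample line bundle, $M$ is generated by global sections and $\Gamma(M)\to\Gamma(M')$ is onto.

\subsection{Root data}
Fix a maximal torus, a Borel subgroup and a parabolic subgroup $T\subset B\subset P$. Write $P=LR$, where $R$ is the unipotent radical and $L\supset T$ is the Levi factor. The Lie algebras of $T,L,R$ are $\h,\lo,\ro$. We take the roots of $B$ to be \emph{negative}, so that dominant weights give line bundles with sections. (The Chevalley involution translates to the opposite convention.) Let $\Phi^+$ be the positive roots, $\Phi_P$ the roots of $L$, and $\W_P\subseteq\W$ the Weyl groups of $L$ and $G$. The coroot of $\alpha$ is $H_\alpha$. Put $w\bullet\mu=w(\mu+\rho)-\rho$, where $2\rho=\sum_{\alpha\in\Phi^+}\alpha$.

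Let $\Lambda_+\subset\h^*$ be the set of highest weights of irreducible $G$-modules; it is Zariski dense. For $\mu\in\Lambda_+$, let $V(\mu)$ and $V_L(\mu)$ be the irreducible modules of $G$ and $L$ with highest weight $\mu$. Each irreducible summand of $V(\nu)\ot V(\mu)$ has the form $V(\mu+\psi)$, with $\psi$ a weight of $V(\nu)$, and $V(\mu+\nu)$ occurs exactly once. Let $\Lambda^P_+\subseteq\Lambda_+$ consist of the weights which extend to characters of $P$. These are fixed by $\W_P$.

Let $\Z$ and $S$ be the centers of $\U$ and $\U(\lo)$. By the Harish-Chandra isomorphism we regard them as the algebras of polynomials on $\h^*$ invariant under the $\bullet$-action of $\W$ and $\W_P$, respectively. Thus $z\in\Z$ acts on $V(\mu)$ by $z(\mu)$, and $b\in S$ acts on $V_L(\mu)$ by $b(\mu)$. We have $\Z\subseteq S$, and by Chevalley's theorem $S$ is a free $\Z$-module. For $\lambda\in\h^*$, let $I_\lambda\subset\Z$ and $I_{\lo,\lambda}\subset S$ be the ideals of elements vanishing at $\lambda$, and let $\U^\lambda=\U/I_\lambda\U$.

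Since $\W_P$ permutes $\Phi^+\setminus\Phi_P$, the polynomials
$$\delta(\mu):=\prod_{\alpha\in\Phi^+\setminus\Phi_P}(\mu+\rho)(H_\alpha),\qquad \delta_\nu(\mu):=\delta(\mu+\nu)\quad(\nu\in\Lambda^P_+)$$
belong to $S$. As $\nu(H_\alpha)=0$ for $\alpha\in\Phi_P$, Weyl's dimension formula gives
\begin{equation}\label{weyl}
\dim V(\mu+\nu)/\dim V(\mu)=\delta_\nu(\mu)/\delta(\mu),\qquad\mu\in\Lambda_+.
\end{equation}

\begin{defin}\label{hyp}
A weight $\lambda\in\h^*$ is \emph{dominant} if $(\lambda+\rho)(H_\alpha)$ is not a negative integer for any $\alpha\in\Phi^+$. It is \emph{$P$-regular} if its stabilizer for the $\bullet$-action lies in $\W_P$.
\end{defin}
See Remark \ref{reading} for a comparison with the wording of \cite{BK15}. A dominant weight is maximal in its orbit, \cite[Sections 3.4--3.5]{Hu08}:
\begin{equation}\label{maximal}
\text{if } w\bullet\lambda-\lambda\in\mathbb{Z}_{\geq0}\Phi^+, \text{ then } w\bullet\lambda=\lambda.
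\end{equation}
The hypotheses on $\lambda$ enter the proof of the theorem only through the next lemma.

\begin{lem}\label{weights}
Let $\lambda$ be dominant and $P$-regular and let $\nu\in\Lambda^P_+$. Then $\delta(\lambda)\neq0$ and $\delta_\nu(\lambda)\neq0$. Moreover, there is $z\in\Z$ such that $z(\lambda+\nu)\neq z(\lambda+\psi)$ for all weights $\psi\neq\nu$ of $V(\nu)$.
\end{lem}
\begin{proof}
For $\alpha\in\Phi^+\setminus\Phi_P$ the reflection in $\alpha$ is not in $\W_P$, so it moves $\lambda$. Hence $(\lambda+\rho)(H_\alpha)\notin\mathbb{Z}_{\leq0}$, which gives the first claim.

Suppose that $\psi$ is a weight of $V(\nu)$ and $w\bullet(\lambda+\psi)=\lambda+\nu$. Then $w\bullet\lambda-\lambda=\nu-w\psi\in\mathbb{Z}_{\geq0}\Phi^+$, and by \eqref{maximal} both sides vanish. So $w\in\W_P$ and $\psi=w^{-1}\nu=\nu$. Therefore, for each $\psi\neq\nu$, the equation $z(\lambda+\nu)=z(\lambda+\psi)$ defines a proper subspace of $\Z$. Choose $z$ outside these finitely many subspaces.
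\end{proof}

\section{Extended differential operators}
We recall the sheaf $\DPl$ and construct the matrix of operators used in the proof. All computations take place in the ring of functions on $G/R$.

\subsection{Functions on $G/R$}
Put $Y=G/R$ and $F=\Oo(Y)$. The group $G$ acts on $Y$ from the left and $L$ acts from the right, and $\pi:Y\to\Po$ is an $L$-torsor. Taking $R$-invariants in the Peter-Weyl decomposition of $\Oo(G)$ gives
\begin{equation}\label{pw}
F=\bigoplus_{\mu\in\Lambda_+}F_\mu,\qquad F_\mu=V(\mu)\ot V_L(\mu)^*.
\end{equation}
The $F_\mu$ are irreducible $G\times L$-modules. They are the isotypic components of $F$ for $G$, and also for $L$. The variety $Y$ is quasi-affine, so \emph{a differential operator on $Y$ is determined by its action on $F$}.

For $\nu\in\Lambda_+^P$, let $\Oo(\nu)$ be the line bundle on $\Po$ whose local sections are the functions $f$ with $f(yh)=\nu(h)^{-1}f(y)$, for $y\in Y$, $h\in L$. Then $\Gamma(\Oo(\nu))=F_\nu\cong V(\nu)$. These sections have no common zero, since $G$ acts transitively. The bundle is ample if $\nu(H_\alpha)>0$ for all $\alpha\in\Phi^+\setminus\Phi_P$. We write $M(\nu)=\Oo(\nu)\ot_{\Oo_\Po}M$.

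\subsection{The sheaves $\DtP$ and $\DPl$}
Following \cite{BMR06, BK15}, put $\DtP:=(\pi_*\D_Y)^L$. The $G$-action gives a homomorphism $\U\to\Gamma(\DtP)$. Letting $x\in\lo$ act by $f\mapsto\frac{d}{dt}f(y\exp(-tx))|_{t=0}$ gives an anti-homomorphism $\U(\lo)\to\Gamma(\D_Y)$, which maps $S$ to the center of $\DtP$. An element $b\in S$ acts on $F_\mu$ by $b(\mu)$.

\begin{defin}
$\DPl:=\DtP/I_{\lo,\lambda}\DtP$.
\end{defin}

By \eqref{pw} the actions of $\U$ and $S$ agree on $\Z$. We obtain a homomorphism
$$A:=\U\ot_\Z S\longrightarrow\Gamma(\DtP).$$
Note that $A/I_{\lo,\lambda}A=\U^\lambda$.

\begin{lem}\label{embedding}
The map $A\to\Gamma(\DtP)$ is injective, and its image generates $\DtP$ as a left $\Oo_\Po$-module.
\end{lem}
\begin{proof}
Since $G$ acts transitively on $Y$, the map $\Oo_Y\ot\U\to\D_Y$ is onto. The functor $\pi_*(\ )^L$ is exact, because $\pi$ is affine and $L$ is reductive. Hence $\Oo_\Po\ot\U\to\DtP$ is onto.

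Let $u\mapsto u^\natural$ be the projection of $\U=\Z\oplus[\g,\U]$ onto $\Z$, so that $\tr(u|V(\mu))=u^\natural(\mu)\dim V(\mu)$. Let $\{b_k\}$ be a basis of $S$ over $\Z$ and suppose that $\sum u_k\ot b_k$ kills $F$. Then $\sum b_k(\mu)u_k$ kills $V(\mu)$ for all $\mu\in\Lambda_+$. Multiplying by $v\in\U$ and taking traces, we find that the polynomial $\sum(vu_k)^\natural b_k$ vanishes on $\Lambda_+$. It is therefore zero, and so is each $(vu_k)^\natural$. Thus $\tr(vu_k|V(\mu))=0$ for all $v$ and $\mu$. As $\U\to\End V(\mu)$ is onto, $u_k$ kills every $V(\mu)$. Then it kills $\Oo(G)$, so $u_k=0$.
\end{proof}
From now on we regard $A$ as an algebra of differential operators on $Y$.

\subsection{The Cartan projector}

\begin{proposition}\label{cartan}
Let $\lambda$ be dominant and $P$-regular, let $\nu\in\Lambda^P_+$, and let $s_1,\dots,s_n$ be a basis of $F_\nu$. There are $E_{ij}\in A$ and $c\in S$, with $c(\lambda)\neq0$, such that the following identities of operators on $Y$ hold:
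$$\textup{i)}\ \ E_{ik}\,s_j=E_{ij}\,s_k,\qquad
\textup{ii)}\ \ \sum_i s_i\,E_{ik}=s_k\,c,\qquad
\textup{iii)}\ \ \delta\sum_iE_{ii}=c\,\delta_\nu.$$
\end{proposition}
\begin{proof}
Take $z$ as in Lemma \ref{weights} and put
$$q(t,\mu):=\prod_{\psi\neq\nu}\bigl(t-z(\mu+\psi)\bigr)=\sum_r a_r(\mu)t^r,\qquad c(\mu):=q\bigl(z(\mu+\nu),\mu\bigr),$$
where $\psi$ runs over the weights of $V(\nu)$ other than $\nu$. The group $\W_P$ fixes $\nu$ and permutes these weights, so $a_r,c\in S$. The choice of $z$ gives $c(\lambda)\neq0$.

Let $\Delta(z)$ be the action of $z$ on the tensor product $F_\nu\ot F$ of $\g$-modules, and set
$$E:=\sum_r(1\ot a_r)\,\Delta(z)^r\in\End(F_\nu)\ot A.$$
Define $E_{ij}\in A$ by $E(s_j\ot f)=\sum_i s_i\ot E_{ij}f$.

Write $F_\nu\ot F_\mu=C_\mu\oplus K_\mu$, where $C_\mu\cong V(\mu+\nu)\ot V_L(\mu)^*$ is the $G$-isotypic component of type $V(\mu+\nu)$ and $K_\mu$ is the sum of the others. On this space $E$ equals $q(\Delta(z),\mu)$. Hence
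\begin{equation}\label{projector}
E=c(\mu)\ \text{ on } C_\mu,\qquad E=0\ \text{ on } K_\mu.
\end{equation}
Consider the multiplication map $\mult:F_\nu\ot F\to F$. Comparing $L$-types shows that it sends $F_\nu\ot F_\mu$ into $F_{\mu+\nu}$, and comparing $G$-types then shows that it kills $K_\mu$. Since $F$ is a domain, it is non-zero, hence injective, on the irreducible $G\times L$-module $C_\mu$. Thus $\Ker(\mult)=\bigoplus_\mu K_\mu$, and $E$ vanishes on this kernel.

For $f\in F$, the element $s_k\ot s_jf-s_j\ot s_kf$ lies in $\Ker(\mult)$. This gives i). By \eqref{projector} we have $\mult\circ E=\mult\circ(1\ot c)$, and evaluating on $s_k\ot f$ gives ii). Finally, the partial trace $\sum_iE_{ii}$ commutes with $G\times L$, because $E$ does. So it acts on $F_\mu$ by the scalar
$$\frac{\tr(E|F_\nu\ot F_\mu)}{\dim F_\mu}=c(\mu)\,\frac{\dim V(\mu+\nu)}{\dim V(\mu)},$$
and iii) follows from \eqref{weyl}.
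\end{proof}

\begin{example}
Let $G=SL_2$ and $P=B$. Then $F=\C[x_1,x_2]$ and $S=\C[\theta]$, where $\theta=x_1\partial_1+x_2\partial_2$. For $\nu=1$, $s_i=x_i$ and $z(\mu)=\mu(\mu+2)/4$ we get $E_{ij}=\partial_ix_j$ and $c=\delta=\theta+1$. Identities ii) and iii) amount to $\theta x_k=x_k(\theta+1)$ and $\partial_1x_1+\partial_2x_2=\theta+2$.
\end{example}

\section{Singular localization}
We now deduce the theorem. Throughout this section $\lambda$ is dominant and $P$-regular.

Let $\Sl$ be the local ring of $S$ at $I_{\lo,\lambda}$, and put $\Al=A\ot_S\Sl$ and $\Dl=\DtP\ot_S\Sl$. The functor $(\ )\ot_S\Sl$ is exact and commutes with $\Gamma$. So by Lemma \ref{embedding}, $\Al$ is a subalgebra of $\Gamma(\Dl)$ which generates $\Dl$ over $\Oo_\Po$.

\begin{proposition}\label{key}
Let $M\in\MOD(\Dl)$.

\textup{a)} $\Gamma(M)$ generates $M$ over $\Oo_\Po$.

\textup{b)} If an $\Al$-submodule $N\subseteq\Gamma(M)$ generates $M$ over $\Oo_\Po$, then $N=\Gamma(M)$.
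\end{proposition}
\begin{proof}
For any $\nu\in\Lambda^P_+$, take $s_i$, $E_{ij}$ and $c$ from Proposition \ref{cartan}. Put $e_{ij}=c^{-1}E_{ij}\in\Al$ and $\tau=\delta_\nu/\delta$. By Lemma \ref{weights}, $\tau$ is a unit of $\Sl$. The open sets $\Po_k=\{s_k\neq0\}$ cover $\Po$, and on $\Po_k$ the three identities read
$$e_{ik}\,\frac{s_j}{s_k}=e_{ij},\qquad\sum_i\frac{s_i}{s_k}\,e_{ik}=1,\qquad\sum_ie_{ii}=\tau.$$
Over $\Po_k$ a local section of $M(\nu)$ is uniquely of the form $s_k\ot m$; send it to $e_{ik}m$. By the first identity, this map sends $s_j\ot m$ to $e_{ij}m$ for every $j$. So these maps agree on overlaps and define $\C$-linear morphisms of sheaves
$$d_i:M(\nu)\to M,\qquad d_i(s_j\ot m)=e_{ij}m.$$
The other two identities say that, for local sections $t$ of $M(\nu)$ and $m$ of $M$,
\begin{equation}\label{euler}
\sum_is_i\ot d_i(t)=t,\qquad\sum_id_i(s_i\ot m)=\tau m.
\end{equation}

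a) Let $M'=\Oo_\Po\cdot\Gamma(M)$ and let $M_0\subseteq M$ be a coherent subsheaf. By Serre's theorem, choose $\nu$ such that $M_0(\nu)$ is generated by global sections. By the first formula in \eqref{euler}, every global section of $M(\nu)$ lies in $M'(\nu)$. Hence $M_0\subseteq M'$. As $M_0$ was arbitrary, $M'=M$.

b) Let $m\in\Gamma(M)$. There is a finite dimensional subspace $N_0\subseteq N$ such that $m$ is a section of $M_0=\Oo_\Po\cdot N_0$. By Serre's theorem, applied to $\Oo_\Po\ot N_0\to M_0$, choose $\nu$ such that $F_\nu\ot N_0\to\Gamma(M_0(\nu))$ is onto. Then $s_i\ot m=\sum_js_j\ot n_{ji}$ in $M(\nu)$, for some $n_{ji}\in N_0$. The second formula in \eqref{euler} gives
$$m=\tau^{-1}\sum_{i,j}e_{ij}\,n_{ji},$$
which lies in $N$.
\end{proof}

\begin{thm}\label{main}
For $\lambda$ dominant and $P$-regular, the functors
$$\Gamma:\MOD(\Dl)\to\MOD(\Al)\quad\text{and}\quad\Gamma:\MOD(\DPl)\to\MOD(\U^\lambda)$$
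are equivalences of categories, and $\Gamma(\DPl)=\U^\lambda$.
\end{thm}
\begin{proof}
Proposition \ref{key} b), with $M=\Dl$ and $N=\Al$, gives $\Gamma(\Dl)=\Al$. If $M\to M'$ is a surjection, the image of $\Gamma(M)$ generates $M'$ by a), so it equals $\Gamma(M')$ by b). Thus $\Gamma$ is exact. By a), it kills no non-zero module.

Let $\Loc=\Dl\ot_{\Al}(\ )$ be the left adjoint of $\Gamma$. The unit $N\to\Gamma\Loc N$ is an isomorphism for free $N$, hence for all $N$, since $\Gamma\Loc$ is right exact. It follows that the counit $\Loc\Gamma M\to M$ is an isomorphism on global sections. Its kernel and cokernel then have no non-zero global sections, so they vanish. This proves the first equivalence.

This equivalence is $S$-linear, so $I_{\lo,\lambda}$ kills $M$ if and only if it kills $\Gamma(M)$. The full subcategories defined by this condition are $\MOD(\DPl)$ and $\MOD(\U^\lambda)$, which gives the second equivalence. Finally, $\Loc(\U^\lambda)=\DPl$, so $\Gamma(\DPl)=\U^\lambda$.
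\end{proof}

Write $\MOD^{\widehat\lambda}$ for the category of modules on which $I_{\lo,\lambda}$ (or $I_\lambda$, in the case of $\U$) acts locally nilpotently. We also recover \cite[Theorem 5.2]{BK15}.

\begin{cor}\label{generalized}
$\Gamma:\MOD^{\widehat\lambda}(\DtP)\to\MOD^{\widehat\lambda}(A)\cong\MOD^{\widehat\lambda}(\U)$ is an equivalence.
\end{cor}
\begin{proof}
The first two categories consist of those modules over $\Dl$ and $\Al$ which are unions of submodules killed by powers of $I_{\lo,\lambda}$. They correspond under the $S$-linear equivalence of Theorem \ref{main}. The stabilizers of $\lambda$ in $\W$ and $\W_P$ coincide, so $\h^*/\W_P\to\h^*/\W$ is \'etale at $\lambda$. Hence $\Z/I_\lambda^r\cong S/I_{\lo,\lambda}^r$ for all $r$, which identifies the last two categories.
\end{proof}

\begin{rem}\label{reading}
In \cite[Section 2.2]{BK15}, dominance and $P$-regularity are written in terms of simple roots. For integral weights this agrees with Definition \ref{hyp}. In general all positive roots have to be taken into account, as \cite{BK15} implicitly does when it characterizes dominance by \eqref{maximal} and regularity by a trivial stabilizer.

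Indeed, conditions on simple roots alone do not suffice for the theorem. Take $G=SL_3$ and $P=B$, and let $\lambda+\rho$ have the values $\frac12$ and $-\frac12$ on the simple coroots. The six Schubert cells give six simple $R$-equivariant $\DPl$-modules. But $\W\bullet\lambda$ has three elements, so there are only three simple $\U^\lambda$-modules on which $\ro$ acts locally nilpotently.
\end{rem}

\end{document}
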